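\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[all]{xy}
\usepackage[textwidth=15cm,hcentering]{geometry}
\usepackage[T1]{fontenc}
\usepackage[breaklinks=true]{hyperref}

\title[Monoidal model structures on internal categories]{Monoidal model structures on internal categories and the comparison with simplicial categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cat}{\mathbf}
\newcommand{\on}{\operatorname}
\newcommand{\Cat}{\cat{Cat}}
\newcommand{\ICat}{\cat{ICat}}
\newcommand{\CSS}{\cat{CSS}}
\newcommand{\X}{\cat{X}}
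\newcommand{\M}{\cat{M}}
\newcommand{\PP}{\cat{P}}
\newcommand{\Sp}{\cat{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Int}{\on{Int}}
\newcommand{\Ob}{\on{Ob}}
\newcommand{\Ar}{\on{Ar}}
\newcommand{\Map}{\on{Map}}
\newcommand{\pp}{\mathbin{\square}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
We study the model structures on categories internal to simplicial sets that have Horel's weak equivalences. One of them is cartesian. For another, the nerve and the inclusion of simplicial categories are both Quillen equivalences. We determine exactly which of these properties can be combined. We also give necessary and sufficient conditions for Horel's theorem, and for its monoidal refinement, to hold for simplicial objects in any locally presentable category. It follows that internal strict $n$-categories form a cartesian model for $(\infty,n)$-categories, and that internal operads, with the ordinary Boardman-Vogt tensor product, form a symmetric monoidal model for infinity-operads.
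\end{abstract}

\maketitle

\section*{Introduction}

Each of the standard models for infinity-categories has a drawback. In a simplicially enriched category composition is strictly associative, but Bergner's model structure~\cite{bergner} is not compatible with products. Rezk's complete Segal spaces~\cite{rezk} form a cartesian model category, but their composition is only defined up to homotopy. The category $\ICat$ of categories internal to simplicial sets lies between the two. It receives an inclusion $\Int$ from the category $\Cat_\Delta$ of simplicial categories, and it embeds in simplicial spaces by the nerve functor $N$.

Answering a question of Shulman, Horel~\cite[Theorem 5.7]{horel} constructed a left proper simplicial model structure on $\ICat$. Its weak equivalences are created by $N$, and $N$ is a right Quillen equivalence to the projective version $\CSS_{proj}$ of Rezk's model category. Caviglia and Horel~\cite{ch} extended this to the models of any limit sketch with finite connected cones, which covers strict $n$-categories and colored operads. Guetta and Moser~\cite{gm} proved an analogue for double categories. Horel's model structure is not cartesian, and $\Int$ is not a Quillen functor for it. In~\cite[Section 7]{horel} it is remarked that no Quillen adjunction seems to relate $\Cat_\Delta$ and $\ICat$, and the two are compared only as relative categories.

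We show that each of these defects can be repaired without changing the weak equivalences, and we find out how far such repairs can go. Consider the following properties of a model structure on $\ICat$ with Horel's weak equivalences.
\begin{itemize}
\item[(C)] The model structure is cartesian.
\item[(N)] The functor $N:\ICat\to\CSS_{proj}$ is a right Quillen equivalence.
\item[(L)] The functor $\Int:\Cat_\Delta\to\ICat$ is a left Quillen equivalence.
\item[(R)] The functor $\Int:\Cat_\Delta\to\ICat$ is a right Quillen equivalence.
\end{itemize}
Horel's model structure satisfies only (N). Our main theorem (theorem~\ref{theo-main}) says that \emph{two of these properties can hold together if and only if they are adjacent in the list}. In the cartesian case, any prescribed set of internal categories can be made cofibrant. This too is optimal, since no model structure with these weak equivalences has all of its objects cofibrant.

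We also determine the exact range of validity of Horel's theorem. Let $\X$ be any locally presentable category, $\Xi$ a small full subcategory, and $\PP$ a left Bousfield localization of the projective model structure on simplicial presheaves on $\Xi$. We prove that the theorem holds for simplicial objects in $\X$ if and only if the nerve preserves certain coproducts up to weak equivalence (theorem~\ref{theo-criterion}). Over the base of simplicial sets, this removes both the finiteness and the connectedness hypotheses of~\cite{ch}. (That paper also allows other toposes as a base, which we do not consider.)

When $\X$ has a tensor product, there is a similar necessary and sufficient condition for the existence of a \emph{monoidal} model structure (theorem~\ref{theo-monoidal}). It applies to the cartesian product of strict $n$-categories, to the Gray tensor product, and to the Boardman-Vogt tensor product of operads. The last case should be compared with dendroidal sets, whose tensor product is not associative~\cite[Section 4.4]{hmbook}. A symmetric monoidal model category for infinity-operads exists for abstract reasons~\cite{ns}. The one obtained here consists of strict operads with their classical tensor product.

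Several ideas are borrowed. The use of degreewise summand inclusions comes from~\cite[Lemma 4.1]{horel} and~\cite{ch}. Our coproduct condition is a relative of Rezk's criterion for an algebraic theory to be proper~\cite{rezkproper}. Free maps of simplicial categories go back to Dwyer and Kan~\cite{dk}, and pushouts of categories are compared with infinity-categorical pushouts in~\cite{horr}. The model structure satisfying (L) and (R) is patterned on that of Moser and Nuiten~\cite{mn} for simplicial spaces. The applications to tensor products rest on theorems of Rezk~\cite{rezktheta}, Hinich and Moerdijk~\cite{hm} and Campion~\cite{campion}.

\subsection*{Overview of the paper.}

The first section collects the results on model categories that we need. The second sets up the nerve functor in the general case. The third proves a lemma that produces model structures from suitable sets of maps.

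The fourth section establishes the general form of Horel's theorem. The fifth treats tensor products and contains the applications to higher categories and operads.

The sixth section returns to internal categories and constructs two model structures for which $\Int$ is a Quillen equivalence. The seventh proves the obstructions and the main theorem.

\subsection*{Notations.}

Simplicial sets, also called spaces, form the category $\Sp$, and $b_m$ is the inclusion $\partial\Delta[m]\to\Delta[m]$. The pushout-product is written $\pp$.

Let $I$ be a set of maps. An $I$-cell map is a transfinite composition of pushouts of elements of $I$, and an object $C$ is an $I$-cell complex if $\varnothing\to C$ is an $I$-cell map. The $I$-fibrations are defined by the right lifting property against $I$, and the $I$-cofibrations by the left lifting property against $I$-fibrations. A chain is a diagram indexed by an ordinal which is continuous at limit ordinals.

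A monoidal model category is required to be biclosed, to satisfy the pushout-product axiom and to have a cofibrant unit. It is cartesian if the tensor product is the product.

\subsection*{Four model structures on internal categories.}

Every arrow below is a left Quillen equivalence, and $\ICat_H$ is Horel's model structure. The three others are $\ICat_\times$ (corollary~\ref{coro-cartesian}), $\ICat_{fr}$ (theorem~\ref{theo-free}) and $\ICat_{ct}$ (theorem~\ref{theo-ct}). Arrows between two of these four are identity functors.
\[
\xymatrix{
\CSS_{proj}\ar[r]^-S&\ICat_H\ar[r]\ar[d]&\ICat_\times&\\
\CSS_{inj}\ar[r]&\ICat_{fr}&\ICat_{ct}\ar[l]\ar@<.5ex>[r]^-{L}&\Cat_\Delta\ar@<.5ex>[l]^-{\Int}
}
\]

\section{Some facts about model categories}

\subsection{Smith's theorem.}

\begin{theo}\label{theo-smith}
Let $U$ be an accessible functor from a locally presentable category $\M$ to a combinatorial model category. Let $W$ be the class of maps that $U$ sends to weak equivalences and let $I$ be a set of maps of $\M$. Assume that the $I$-fibrations are in $W$, and that the $I$-cofibrations in $W$ are stable under pushout and transfinite composition. Then $W$ and the $I$-cofibrations are the weak equivalences and the cofibrations of a combinatorial model structure on $\M$.
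\end{theo}

\begin{proof}
The class $W$ is accessible and accessibly embedded by~\cite[Proposition 2.5]{barwick}, so~\cite[Proposition 2.2]{barwick} applies. See also~\cite[Theorem 1.7]{beke}.
\end{proof}

\subsection{Quillen functors.}

A combinatorial model category is \emph{tractable} if it has a set of generating cofibrations with cofibrant sources. It then has a set of generating trivial cofibrations with cofibrant sources~\cite[Corollary 2.7]{barwick}. In the next lemma, cell complexes refer to fixed sets of generating cofibrations with cofibrant sources.

\begin{lemm}\label{lemm-quillen}
Let $\M$ and $\M'$ be tractable model categories and let $\M''$ be a combinatorial one.
\begin{enumerate}
\item A left adjoint $\M\to\M''$ is left Quillen if it preserves cofibrations and preserves weak equivalences between cell complexes.
\item Let $\otimes:\M\times\M'\to\M''$ preserve colimits in each variable. Assume that pushout-products of generating cofibrations are cofibrations, and that $\otimes$ preserves weak equivalences between pairs of cell complexes. Then $\otimes$ is a Quillen bifunctor.
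\end{enumerate}
\end{lemm}

\begin{proof}
(1) It is enough to consider a trivial cofibration $j:A\to B$ with $A$ cofibrant. Choose a trivial fibration $A'\to A$ from a cell complex, and a section $s$ of it. Factor $A'\to B$ as a cell map $j':A'\to B'$ followed by a trivial fibration. The map $j's$ extends along $j$ to a section of $B'\to B$. Hence $j$ is a retract of $j'$, which is a weak equivalence between cell complexes.

(2) By the usual closure argument, all pushout-products of cofibrations are cofibrations. By (1), tensoring with a cell complex is left Quillen. Passing to retracts, so is tensoring with any cofibrant object. Let $j$ be a trivial cofibration of $\M$ and $i:K\to K'$ a generating cofibration of $\M'$. Then $j\otimes K$ and $j\otimes K'$ are trivial cofibrations, so $j\pp i$ is one by the two-out-of-three property. The closure argument extends this to all cofibrations $i$. The other variable is treated in the same way.
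\end{proof}

\subsection{The underlying infinity-category.}

We write $\M_\infty$ for the infinity-categorical localization of a model category $\M$ at its weak equivalences. The following facts are standard, see~\cite[Chapter 7]{cisinski}.

The infinity-category $\M_\infty$ is also the localization of the subcategory of cofibrant objects. A left Quillen functor induces a left adjoint, and a Quillen equivalence induces an equivalence. The functor $\M\to\M_\infty$ preserves coproducts of cofibrant objects, and pushouts along a cofibration when the three given objects are cofibrant. If $\M$ is left proper, it preserves all pushouts along cofibrations.

\section{The nerve of a simplicial object}

\subsection{The setting.}

Until the end of section~\ref{sec-tensor} we fix
\begin{itemize}
\item a locally presentable category $\X$,
\item a small full subcategory $\Xi$ of $\X$,
\item a left Bousfield localization $\PP$, at a set of maps, of the projective model structure on $\Sp^{\Xi\op}$.
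\end{itemize}
The model category $\PP$ is tractable. Its generating cofibrations are the maps $h_\xi\times b_m$, where $h_\xi$ is the presheaf represented by $\xi\in\Xi$.

Let $s\X$ be the category of simplicial objects in $\X$. We identify $\X$ with the constant objects, and write $C_k\in\X$ for the part of degree $k$ of $C\in s\X$. The category $s\X$ is enriched, tensored and cotensored over $\Sp$, with tensor $(C\cdot K)_k=\coprod_{K_k}C_k$. The nerve $N:s\X\to\Sp^{\Xi\op}$ is defined by $NC(\xi)_k=\X(\xi,C_k)$. It has a left adjoint $S$, computed degreewise, with $S(h_\xi\times K)=\xi\cdot K$.

\begin{defi}
A map of $s\X$ is a \emph{weak equivalence} if its nerve is a weak equivalence of $\PP$. A model structure on $s\X$ is \emph{admissible} if it has these weak equivalences. A \emph{rigidification} of $\PP$ is an admissible left proper model structure for which $S:\PP\rightleftarrows s\X:N$ is a Quillen equivalence.
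\end{defi}

For $\X=\Cat$ and $\Xi=\Delta$ we have $s\X=\ICat$. Horel's theorem says that $\CSS_{proj}$ has a simplicial rigidification.

\subsection{Arguing degreewise.}

We write $|Y|$ for the image in $\PP_\infty$ of a simplicial presheaf $Y$, and we set $|C|=|NC|$ for $C\in s\X$. Thus a map $f$ is a weak equivalence exactly when $|f|$ is invertible.

The infinity-category $\PP_\infty$ is a reflective localization of presheaves of spaces on $\Xi$. Hence $Y\mapsto|Y|$ preserves coproducts and filtered colimits. Moreover $|Y\times K|$ is the tensor of $|Y|$ with the space $K$, so $Y\times K$ preserves weak equivalences in each variable. Finally, a simplicial set is naturally the homotopy colimit of its sets of simplices. If $Y_k$ is the presheaf of $k$-simplices of $Y$, we therefore have a natural equivalence
\begin{equation}\label{eq-colim}
|Y|\simeq\colim_{[k]\in\Delta\op}|Y_k|.
\end{equation}
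Since colimits commute with each other, this gives the following.

\begin{lemm}\label{lemm-degreewise}
A map of $s\X$, or of simplicial presheaves, which is a weak equivalence in each degree $k$ is a weak equivalence. A colimit in $s\X$ which is preserved by $|-|$ in each degree is preserved by $|-|$. \qed
\end{lemm}

\section{A key lemma}

The following notion is close to the $h$-cofibrations of~\cite{bb}.

\begin{defi}
A set $I$ of maps of $s\X$ is \emph{flat} if $|-|$ preserves pushouts along $I$-cell maps and colimits of chains of $I$-cell maps.
\end{defi}

\begin{lemm}\label{lemm-key}
Let $I$ be a flat set such that every $I$-fibration is a weak equivalence. Then the $I$-cofibrations are the cofibrations of an admissible, left proper, combinatorial model structure on $s\X$.
\end{lemm}

\begin{proof}
We apply theorem~\ref{theo-smith} to $N$, which is accessible because it is a right adjoint.

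(1) An $I$-cofibration is a retract of an $I$-cell map with the same source, and a retract of a colimit diagram is a colimit diagram. Hence $|-|$ preserves pushouts along $I$-cofibrations. It follows that the $I$-cofibrations that are weak equivalences are stable under pushout. It also follows that weak equivalences are stable under pushout along $I$-cofibrations, which is left properness.

(2) Let $(C_\alpha)$ be a chain of $I$-cofibrations. We claim that it is a retract of a chain $(D_\alpha)$ of $I$-cell maps. Put $D_0=C_0$ and take colimits at limit ordinals. Given the retraction $C_\alpha\to D_\alpha\to C_\alpha$, factor $D_\alpha\to C_{\alpha+1}$ as an $I$-cell map $D_\alpha\to D_{\alpha+1}$ followed by an $I$-fibration. The lifting property of $C_\alpha\to C_{\alpha+1}$ gives a section of this $I$-fibration which extends $C_\alpha\to D_{\alpha+1}$. This proves the claim.

Consequently $|-|$ preserves colimits of chains of $I$-cofibrations. If every $C_\alpha\to C_{\alpha+1}$ is a weak equivalence, transfinite induction shows that every $|C_0|\to|C_\alpha|$ is invertible. This is the remaining hypothesis of theorem~\ref{theo-smith}.
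\end{proof}

\begin{defi}
A class $\E$ of objects of $\X$ is \emph{summable} if the map
\[\coprod_t|X_t|\longrightarrow\Big|\coprod_tX_t\Big|\]
is invertible for every family $(X_t)$ in $\X$, possibly empty, in which all members but at most one belong to $\E$.
\end{defi}

If $N$ preserves coproducts, every class is summable. For a set $\A$ of objects of $s\X$, we put
\[\E_\A=\{A_k\mid A\in\A,\ k\geq0\},\qquad I_\A=\{A\cdot b_m\mid A\in\A,\ m\geq 0\}.\]

\begin{lemm}\label{lemm-flat}
In each degree, an $I_\A$-cell map has the form $X\to X\sqcup\coprod_{t\in T}E_t$ with $E_t\in\E_\A$. If $\E_\A$ is summable, then $I_\A$ is flat.
\end{lemm}

\begin{proof}
The map $A\cdot b_m$ has this form because $b_m$ is injective, and the form is stable under pushout and transfinite composition.

Assume that $\E_\A$ is summable. The pushout of such a map along $X\to X'$ is $X'\to X'\sqcup\coprod_TE_t$. The functor $|-|$ sends these two maps to $|X|\to|X|\sqcup\coprod_T|E_t|$ and $|X'|\to|X'|\sqcup\coprod_T|E_t|$, so it preserves the pushout. In each degree, a chain of cell maps has the form $X\sqcup\coprod_{T_\alpha}E_t$ for an increasing chain of sets $T_\alpha$. Its image is $|X|\sqcup\coprod_{T_\alpha}|E_t|$, so its colimit is preserved as well. We conclude by lemma~\ref{lemm-degreewise}.
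\end{proof}

\section{The model structure}

\subsection{Construction.}

\begin{prop}\label{prop-model}
Let $\A$ be a set of objects of $s\X$ which contains $\Xi$ and such that $\E_\A$ is summable. Then $I_\A$ generates the cofibrations of a tractable simplicial rigidification $s\X_\A$ of $\PP$. The objects of $\A$ are cofibrant in it.
\end{prop}

\begin{proof}
(1) Since $\A$ contains $\Xi$, the nerve of an $I_\A$-fibration is an objectwise trivial fibration. By lemmas~\ref{lemm-key} and~\ref{lemm-flat}, the model structure exists and is left proper and combinatorial. For $A\in\A$ and any monomorphism $i$ of $\Sp$, the map $A\cdot i$ is a cell map. Thus $A$ and $A\cdot\partial\Delta[m]$ are cofibrant, and the model structure is tractable.

(2) The map $(A\cdot b_m)\pp b_l=A\cdot(b_m\pp b_l)$ is a cofibration. Let $C$ be a cell complex and $K$ a space. In degree $k$, the natural map $NC\times K\to N(C\cdot K)$ is
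\[\coprod_{K_k}NC_k\to N\Big(\coprod_{K_k}C_k\Big).\]
This is a weak equivalence because $C_k$ is a coproduct of objects of $\E_\A$. Hence $|C\cdot K|\simeq|NC\times K|$ naturally, and $C\cdot K$ preserves weak equivalences between pairs of cell complexes. By lemma~\ref{lemm-quillen}, the model structure is simplicial.

(3) The functor $S$ sends the generating cofibrations of $\PP$ into $I_\A$. If $Y$ is a cell complex of $\PP$, each $Y_k$ is a coproduct $\coprod h_{\xi_t}$. In degree $k$, the unit $Y\to NSY$ is then $\coprod N\xi_t\to N(\coprod\xi_t)$. So the unit is a weak equivalence for cell complexes, and hence for their retracts. By lemma~\ref{lemm-quillen}, $S$ is left Quillen. For $Y$ cofibrant, a map $SY\to C$ is a weak equivalence if and only if its adjoint $Y\to NSY\to NC$ is one. Therefore $(S,N)$ is a Quillen equivalence.
\end{proof}

\subsection{The criterion.}

\begin{lemm}\label{lemm-necessary}
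In any rigidification of $\PP$, the objects of $\X$ that are cofibrant form a summable class containing $\Xi$.
\end{lemm}

\begin{proof}
The object $\xi=Sh_\xi$ is cofibrant. Since $N$ is a Quillen equivalence which preserves weak equivalences, $|-|$ induces an equivalence $(s\X)_\infty\to\PP_\infty$. Hence $|-|$ preserves any coproduct $E$ of cofibrant objects. By left properness it also preserves $X\sqcup E$, which is a pushout along the cofibration $\varnothing\to E$.
\end{proof}

\begin{theo}\label{theo-criterion}
The model category $\PP$ has a rigidification if and only if $\Xi$ is summable. In that case it has one which is tractable and simplicial.
\end{theo}

\begin{proof}
Combine lemma~\ref{lemm-necessary} with proposition~\ref{prop-model} for $\A=\Xi$.
\end{proof}

\begin{example}
Let $\X$ be the category of models of a limit sketch whose cones are connected, of any size, and let $\Xi$ consist of the models corepresenting the evaluation functors. Connected limits commute with coproducts of sets, so $N$ preserves coproducts and every $\PP$ has a rigidification. For finite cones this is the theorem of~\cite{ch} over simplicial sets. For $\X=\Cat$, $\A=\Xi=\Delta$ and $\PP=\CSS_{proj}$, it is Horel's model structure $\ICat_H$.
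\end{example}

\begin{example}
The nerve need not preserve coproducts. Let $\X$ be the category of sheaves on a subcanonical site $\Xi$, and let $\PP$ be the local projective model structure. The map $\coprod NX_t\to N(\coprod X_t)$ is a sheafification, hence a weak equivalence. We recover Blander's model structure on simplicial sheaves~\cite{blander}.
\end{example}

\section{Tensor products}\label{sec-tensor}

\subsection{The monoidal criterion.}

Assume now that $\X$ has a biclosed monoidal structure $\otimes$. Applied degreewise, it makes $s\X$ a biclosed monoidal category, which is symmetric if $\X$ is. We write $\Xi^\otimes$ for the full subcategory of $\X$ on the finite tensor products of objects of $\Xi$, including the unit. For a class $\E$ of objects of $\X$, we write $\E^\sqcup$ for the full subcategory on the coproducts of objects of $\E$.

\begin{defi}
Let $\boxtimes:\PP_\infty\times\PP_\infty\to\PP_\infty$ be a functor that preserves colimits in each variable, and let $\cat{B}$ be a full subcategory of $\X$. We say that $\otimes$ \emph{computes} $\boxtimes$ on $\cat{B}$ if there is an equivalence $|A\otimes B|\simeq|A|\boxtimes|B|$ of functors $\cat{B}\times\cat{B}\to\PP_\infty$.
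\end{defi}

\begin{prop}\label{prop-monoidal}
Let $\A$ be as in proposition~\ref{prop-model}. Assume that $\A$ contains the unit and is closed under $\otimes$ up to isomorphism, and that $\otimes$ computes $\boxtimes$ on $\E_\A^\sqcup$. Then $s\X_\A$ is a monoidal model category whose derived tensor product is $\boxtimes$.
\end{prop}

\begin{proof}
The unit is cofibrant. For $A$ and $B$ in $\A$, the map
\[(A\cdot b_m)\pp(B\cdot b_l)\cong(A\otimes B)\cdot(b_m\pp b_l)\]
is a cofibration. By lemma~\ref{lemm-flat}, cell complexes are simplicial objects of $\E_\A^\sqcup$. Using~\eqref{eq-colim} and the fact that $\Delta\op$ is sifted, we get equivalences
\[|C\otimes D|\simeq\colim_k|C_k\otimes D_k|\simeq\colim_k\big(|C_k|\boxtimes|D_k|\big)\simeq\colim_{k,l}\big(|C_k|\boxtimes|D_l|\big)\simeq|C|\boxtimes|D|\]
which are natural in the cell complexes $C$ and $D$. In particular $\otimes$ preserves weak equivalences between pairs of cell complexes, and lemma~\ref{lemm-quillen} gives the pushout-product axiom. Every object has a functorial replacement by a cell complex, so the same formula identifies the derived tensor product.
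\end{proof}

\begin{theo}\label{theo-monoidal}
The model category $\PP$ has a rigidification which is monoidal for $\otimes$ if and only if $\Xi^\otimes$ is summable and $\otimes$ computes some $\boxtimes$ on $(\Xi^\otimes)^\sqcup$. In that case it has one which is also tractable and simplicial, with derived tensor product $\boxtimes$.
\end{theo}

\begin{proof}
Sufficiency is proposition~\ref{prop-monoidal} for $\A=\Xi^\otimes$. Conversely, in a monoidal rigidification every object of $(\Xi^\otimes)^\sqcup$ is cofibrant. So $\Xi^\otimes$ is summable by lemma~\ref{lemm-necessary}. The restriction of $\otimes$ to cofibrant objects preserves weak equivalences, and hence induces a bifunctor $\boxtimes$ on $(s\X)_\infty\simeq\PP_\infty$. This bifunctor preserves colimits in each variable, because tensoring with a cofibrant object is left Quillen. By construction $\otimes$ computes it on $(\Xi^\otimes)^\sqcup$.
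\end{proof}

An object $A$ of $\X$ is \emph{connected} if $\X(A,-)$ preserves coproducts.

\begin{coro}\label{coro-connected}
If the objects of $\Xi^\otimes$ are connected and $\otimes$ computes $\boxtimes$ on $\Xi^\otimes$, then $\PP$ has a tractable, simplicial, monoidal rigidification with derived tensor product $\boxtimes$.
\end{coro}

\begin{proof}
Put $\cat{B}=\Xi^\otimes$. The nerve preserves coproducts, so $\cat{B}$ is summable, and the functors $|A\otimes B|$ and $|A|\boxtimes|B|$ on $\cat{B}^\sqcup\times\cat{B}^\sqcup$ preserve coproducts in each variable. By connectedness, the comma category of $\cat{B}\times\cat{B}$ over $(\coprod A_i,\coprod B_j)$ is the disjoint union of the categories $\cat{B}_{/A_i}\times\cat{B}_{/B_j}$, and each of these has a terminal object. Both functors are therefore left Kan extensions of their restrictions to $\cat{B}\times\cat{B}$. So they are equivalent, and theorem~\ref{theo-monoidal} applies.
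\end{proof}

\subsection{The cartesian product.}

Let $\X$ be the category of strict $n$-categories, with $1\leq n<\infty$, and let $\Xi=\Theta_n$. Let $\PP$ be the projective version of Rezk's model structure for $(\infty,n)$-categories. The injective version has the same weak equivalences, and Rezk proved that it is cartesian~\cite{rezktheta}. For $n=1$, we have $\PP=\CSS_{proj}$.

\begin{coro}\label{coro-cartesian}
Let $\A_0$ be any set of strict $n$-categories internal to simplicial sets. Then $\PP$ has a tractable, simplicial, cartesian rigidification in which every object of $\A_0$ is cofibrant.
\end{coro}

\begin{proof}
The objects of $\Theta_n$ are connected, so every class is summable. All objects are cofibrant in the injective model structure. Hence the product of simplicial presheaves preserves weak equivalences, and induces a bifunctor $\boxtimes$ on $\PP_\infty$ that preserves colimits in each variable. Since $N$ preserves products, $\times$ computes $\boxtimes$ on all of $\X$. We apply proposition~\ref{prop-monoidal} to the closure $\A$ of $\A_0\cup\Theta_n$ under finite products.
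\end{proof}

For $n=1$, we denote any of these model structures by $\ICat_\times$. If $C$ is fibrant in it and $A\in\A_0$, the strict internal category of functors $C^A$ presents the infinity-category of all functors from $|A|$ to $|C|$.

\subsection{The Boardman-Vogt tensor product.}

Let $\X=\cat{Op}$ be the category of colored symmetric operads in sets. It is closed symmetric monoidal for the Boardman-Vogt tensor product $\otimes$~\cite{mw}. Let $\Xi=\Omega$ be the category of trees, and let $\PP$ be the localization at the Segal and completeness maps.

Let $\cat{LOp}$ be Lurie's infinity-category of infinity-operads and $\ell:\cat{Op}\to\cat{LOp}$ the usual functor. The tensor product $\boxtimes$ of $\cat{LOp}$ corepresents bifunctors and preserves colimits in each variable~\cite[Section 2.2.5]{ha}. We use two results of Hinich and Moerdijk~\cite[Sections 3 and 5]{hm}.
\begin{itemize}
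\item[(a)] The formula $\delta(\mathcal{O})(T)=\Map(\ell T,\mathcal{O})$ defines an equivalence $\delta:\cat{LOp}\to\PP_\infty$.
\item[(b)] For all trees $T_1,\dots,T_r$, we have $\ell T_1\boxtimes\dots\boxtimes\ell T_r\simeq\ell(T_1\otimes\dots\otimes T_r)$.
\end{itemize}

\begin{coro}\label{coro-operads}
Colored operads internal to simplicial sets, with the degreewise Boardman-Vogt tensor product, form a left proper, tractable, simplicial, symmetric monoidal model category. The nerve is a right Quillen equivalence to $\PP$ which creates the weak equivalences. The derived tensor product is Lurie's tensor product of infinity-operads.
\end{coro}

\begin{proof}
(1) The colors of $R=T_1\otimes\dots\otimes T_r$ are the tuples of edges. Its operations are generated by the vertices of each tree, with fixed edges in the other coordinates. Any color is linked to the tuple of roots by a sequence of generating operations, so $R$ is connected. Define the height of a color to be the sum of the distances of its coordinates to the roots. The inputs of a generating operation are strictly higher than its output. Hence the only invertible operations of $R$ are the identities.

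(2) For any operads $A$ and $R$ in sets, $\Map(\ell A,\ell R)$ is the groupoid of maps $A\to R$ and natural isomorphisms. For $R\in\Omega^\otimes$, this is the set $\cat{Op}(A,R)$ by (1). Thus $\ell$ is fully faithful on $\Omega^\otimes$, and $\delta\ell R\simeq|R|$ naturally in $R\in\Omega^\otimes$.

(3) By (b) and associativity, the essential image of $\Omega^\otimes$ under $\ell$ is closed under $\boxtimes$. So $\boxtimes$ restricts to a bifunctor on the ordinary category $\Omega^\otimes$. For $A$, $B$ and $R$ in $\Omega^\otimes$, the maps $\ell A\boxtimes\ell B\to\ell R$ are the bifunctors $\ell A\times\ell B\to\ell R$. By the universal property of the Boardman-Vogt tensor product, these correspond naturally to the maps $A\otimes B\to R$. The Yoneda lemma gives a natural equivalence $\ell A\boxtimes\ell B\simeq\ell(A\otimes B)$.

Transporting $\boxtimes$ along $\delta$, we see that $\otimes$ computes $\boxtimes$ on $\Omega^\otimes$. We conclude by corollary~\ref{coro-connected}.
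\end{proof}

\subsection{The Gray tensor product.}

Let $\X$ be the category of strict $\omega$-categories with the Gray tensor product, let $\Xi=\Theta$, and let $\PP$ be the localization at the Segal and completeness maps. In the preprint~\cite{campion}, Campion constructs a biclosed monoidal structure $\boxtimes$ on $\PP_\infty$ for which $|-|$ is strong monoidal on the full subcategory of strongly loop-free Steiner complexes. This subcategory contains $\Theta$ and is closed under the Gray tensor product.

\begin{coro}
Strict $\omega$-categories internal to simplicial sets, with the degreewise Gray tensor product, carry a tractable, simplicial, monoidal rigidification of $\PP$. Its derived tensor product is Campion's.
\end{coro}

\begin{proof}
An object of $\Theta^\otimes$ is nonempty, and any two of its $0$-cells are linked by a zig-zag of $1$-cells. It is therefore connected, and corollary~\ref{coro-connected} applies.
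\end{proof}

\begin{rem}
In these corollaries, the derived tensor product is identified as a bifunctor. We do not compare the associativity and symmetry constraints.
\end{rem}

\section{Comparison with simplicial categories}

From now on $\X=\Cat$, $\Xi=\Delta$ and $\PP=\CSS_{proj}$. We write $\Cat_\infty$ for $\PP_\infty$. A space $K$ is identified with the internal category $[0]\cdot K$, so that $C\cdot K=C\times K$. The spaces of objects and arrows of $C$ are $\Ob(C)=\Map([0],C)$ and $\Ar(C)=\Map([1],C)$.

The category $\Cat_\Delta$ consists of the internal categories with a discrete space of objects. It is closed under limits and colimits. The inclusion $\Int$ has a right adjoint, which restricts $C$ to the vertices of $\Ob(C)$. It also has a left adjoint
\[LC=C\sqcup_{\Ob(C)}\pi_0\Ob(C).\]

Bergner's model structure on $\Cat_\Delta$ is left proper and combinatorial~\cite[Proposition A.3.2.4]{htt}. Its cofibrations are generated by $\varnothing\to[0]$ and the maps $\Sigma b_m$. Here $\Sigma K$ has two objects $0$ and $1$, and its nonidentity arrows form the space $K$ of arrows from $0$ to $1$. The trivial fibrations are the functors that are surjective on objects and trivial fibrations on mapping spaces.

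By~\cite[Proposition 7.8 and Theorem 7.9]{horel}, $\Int$ preserves and reflects weak equivalences and induces an equivalence of infinity-categories. The same is true of $N$. Hence, for an admissible model structure, $\Int$ and $N$ are Quillen equivalences as soon as they are Quillen functors.

\subsection{Free maps.}

Let $a:\partial[1]\to[1]$ be the inclusion of the two objects, and put $a_m=a\pp b_m$. We consider the two sets
\begin{align*}
I_{fr}&=\{b_m\}_{m\geq0}\cup\{a_m\}_{m\geq0},\\
I_{ct}&=\{b_0\}\cup\{\Lambda^j[m]\to\Delta[m]\}_{m\geq1,\ 0\leq j\leq m}\cup\{a_m\}_{m\geq0}.
\end{align*}
Every element of $I_{ct}$ is an $I_{fr}$-cell map. A functor between ordinary categories is \emph{free} if it is a cell map for the set $\{\varnothing\to[0],\,a\}$.

\begin{lemm}\label{lemm-free}
The functor $|-|$ preserves pushouts along degreewise free maps. The sets $I_{fr}$ and $I_{ct}$ are flat.
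\end{lemm}

\begin{proof}
The inclusion $\Cat\to\Cat_\Delta$ preserves colimits and sends free functors to cofibrations. By left properness, a pushout in $\Cat$ along a free functor is a pushout in $(\Cat_\Delta)_\infty$. The functor $|-|$ identifies this infinity-category with $\Cat_\infty$. The first claim now follows from lemma~\ref{lemm-degreewise}.

In each degree, an element of $I_{fr}$ is a coproduct of identities and of copies of $\varnothing\to[0]$ or of $a$. So all $I_{fr}$-cell maps, and in particular all $I_{ct}$-cell maps, are degreewise free. Colimits of chains are preserved by $|-|$ because $N$ preserves filtered colimits.
\end{proof}

For a map $p:C\to D$, let $p^*D$ be the internal category with objects $\Ob(C)$ and arrows $\Ar(D)\times_{\Ob(D)^2}\Ob(C)^2$. The map $p$ has the right lifting property against all the $a_m$ if and only if $\Ar(C)\to\Ar(p^*D)$ is a trivial fibration.

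\begin{lemm}\label{lemm-fibrations}
Every $I_{ct}$-fibration, and hence every $I_{fr}$-fibration, is a weak equivalence.
\end{lemm}

\begin{proof}
We factor an $I_{ct}$-fibration $p$ as $C\to p^*D\to D$. The first map is the identity on objects. At level $n\geq1$, its nerve is therefore a base change of the $n$-th power of the trivial fibration $\Ar(C)\to\Ar(p^*D)$. So the first map is a weak equivalence.

The map $\Ob(p)$ is a Kan fibration which is surjective on vertices, so it is surjective in each degree. Hence $p^*D\to D$ is an equivalence of categories in each degree. It is a weak equivalence by lemma~\ref{lemm-degreewise}.
\end{proof}

By lemma~\ref{lemm-key}, we obtain two admissible, left proper, combinatorial model structures $\ICat_{fr}$ and $\ICat_{ct}$, with generating cofibrations $I_{fr}$ and $I_{ct}$.

\begin{lemm}\label{lemm-int-left}
Both model structures are tractable, and $\Int$ is a left Quillen equivalence for both.
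\end{lemm}

\begin{proof}
In $\ICat_{fr}$ all spaces are cofibrant. In $\ICat_{ct}$ horns and simplices are cofibrant, being anodyne extensions of a point. The source of $a_m$ is obtained from $\Delta[m]\sqcup\Delta[m]$ by a pushout of $a\pp(\varnothing\to\partial\Delta[m])$, which is a cell map in the $a_l$. So it is cofibrant in both model structures, and they are tractable.

The map $\Sigma b_m$ is the pushout of $a_m$ along the map which collapses the two copies of $\Delta[m]$ to points. Thus $\Int$ preserves cofibrations, and we know that it preserves weak equivalences.
\end{proof}

\subsection{The free model structure.}

Following~\cite{horel}, an internal category $C$ is called Rezk fibrant if $NC$ is fibrant in $\CSS_{proj}$. Suppose that $\Ob(C)$ is a Kan complex and that the source and target maps are fibrations. Then $C$ is Rezk fibrant if and only if it is \emph{complete}, meaning that $\Ob(C)$ maps by a weak equivalence to the space of homotopy equivalences in $\Ar(C)$~\cite[Propositions 2.6 and 5.13]{horel}.

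\begin{theo}\label{theo-free}
The model category $\ICat_{fr}$ is simplicial, and the functors
\[\Int:\Cat_\Delta\longrightarrow\ICat_{fr}\longleftarrow\CSS_{proj}:S\]
are left Quillen equivalences. An internal category $C$ is fibrant if and only if $\Ob(C)$ is a Kan complex, $\Ar(C)\to\Ob(C)^2$ is a Kan fibration, and $C$ is complete.
\end{theo}

\begin{proof}
(1) The maps $b_m\pp b_l$ and $a_m\pp b_l=a\pp(b_m\pp b_l)$ are cofibrations. Since $N(C\times K)=NC\times K$, the tensor preserves weak equivalences. By lemma~\ref{lemm-quillen}, the model structure is simplicial.

(2) The functor $\varnothing\to[n]$ is free, so $[n]$ is cofibrant. By (1), the generating cofibrations $[n]\times b_m$ of $\ICat_H$ are cofibrations. The identity $\ICat_H\to\ICat_{fr}$ is thus a left Quillen equivalence, and hence so is $S$. The functor $\Int$ was treated in lemma~\ref{lemm-int-left}.

(3) Let $C$ be fibrant. Applying $\Map(-,C)$ to the cofibrations $b_0$ and $a$ gives the first two conditions. By (2), $C$ is Rezk fibrant, so it is complete.

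(4) Conversely, let $C$ satisfy the three conditions and let $j:C\to C'$ be a fibrant replacement. Both objects are Rezk fibrant, so $Nj$ is a levelwise weak equivalence. Let $\Gamma$ be the functor sending $D$ to the graph $\Ar(D)\rightrightarrows\Ob(D)$. It preserves limits and cotensors. We give graphs of spaces the Reedy model structure, in which the matching object of the space of arrows is the square of the space of objects. Then $\Gamma$ preserves fibrant objects by (3), and a map $p$ is an $I_{fr}$-fibration exactly when $\Gamma p$ is a trivial fibration.

The map $\Gamma j$ is a weak equivalence between fibrant graphs. Let $E=C\times_{C'}(C')^{\Delta[1]}$ be the mapping path object of $j$. By Brown's factorization lemma, $\Gamma E\to\Gamma C'$ is a trivial fibration. Therefore $E\to C'$ is a trivial fibration and $E$ is fibrant. Since $C$ is a retract of $E$, it is fibrant as well.
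\end{proof}

We will see that $N$ is never a Quillen functor to Rezk's original model category $\CSS_{inj}$. In $\ICat_{fr}$, a coherent nerve can take its place. Let $\mathfrak{C}[\bullet]$ be the cosimplicial simplicial category that defines the homotopy coherent nerve. It is Reedy cofibrant, and it has a natural weak equivalence $\mathfrak{C}[n]\to[n]$~\cite[Sections 1.1.5 and 2.2.5]{htt}.

\begin{prop}
The functor $N^{hc}C=\Map(\mathfrak{C}[\bullet],C)$ is a right Quillen equivalence from $\ICat_{fr}$ to $\CSS_{inj}$.
\end{prop}

\begin{proof}
It has a left adjoint by Kan extension. By theorem~\ref{theo-free}, $\mathfrak{C}[\bullet]$ is Reedy cofibrant in the simplicial model category $\ICat_{fr}$. So $N^{hc}$ sends fibrations to Reedy fibrations and preserves trivial fibrations. For $C$ fibrant, $NC\to N^{hc}C$ is a levelwise weak equivalence, since $\mathfrak{C}[n]\to[n]$ is a weak equivalence between cofibrant objects. Hence $N^{hc}C$ is a complete Segal space, and $N^{hc}$ preserves fibrations between fibrant objects. A right adjoint that preserves these and the trivial fibrations is right Quillen~\cite[Corollary A.2]{dugger}. Its derived functor is that of $N$, which is an equivalence.
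\end{proof}

\subsection{The categorical model structure.}

\begin{theo}\label{theo-ct}
The functor $\Int:\Cat_\Delta\to\ICat_{ct}$ is both a left and a right Quillen equivalence.
\end{theo}

\begin{proof}
By lemma~\ref{lemm-int-left}, it remains to prove that $L$ is left Quillen. A surjection of discrete spaces is a Kan fibration, so $\Int$ sends trivial fibrations to $I_{ct}$-fibrations. By adjunction, $L$ preserves cofibrations.

Let $C$ be an $I_{ct}$-cell complex. The maps $a_m$ are isomorphisms on objects, so $\Ob(C)$ is built by adding points and filling horns. Hence $\Ob(C)\to\pi_0\Ob(C)$ is a weak equivalence. Each $C_k$ is the free category on a graph, so $\Ob(C)\to C$ is degreewise free. By lemma~\ref{lemm-free}, the pushout defining $LC$ is preserved by $|-|$, and the unit $C\to\Int(LC)$ is a weak equivalence. Since $\Int$ reflects weak equivalences, $L$ preserves weak equivalences between cell complexes. We conclude by lemma~\ref{lemm-quillen}.
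\end{proof}

\section{The possible model structures}

In this section, model structures are not assumed to be proper or cofibrantly generated. By Horel's theorem, $|-|$ identifies the infinity-category of any admissible model structure on $\ICat$ with $\Cat_\infty$. We use the classifying space functor $B$ from $\Cat_\infty$ to spaces, which is a left adjoint.

\subsection{The main theorem.}

\begin{lemm}\label{lemm-arrow}
The category $[1]$ is cofibrant in every admissible model structure.
\end{lemm}

\begin{proof}
Let $q:Q\to[1]$ be a cofibrant replacement. Since $|q|$ is invertible, $q$ does not factor through $\partial[1]$. So some arrow of some $Q_k$ lies over $0\to1$. Any vertex of this arrow is an arrow of $Q_0$ over $0\to 1$, that is, a section of $q$.
\end{proof}

Recall the properties (C), (N), (L) and (R) from the introduction.

\begin{theo}\label{theo-main}
A set of properties among \textup{(C)}, \textup{(N)}, \textup{(L)} and \textup{(R)} is satisfied by some admissible model structure on $\ICat$ if and only if it is contained in one of
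\[\{\mathrm{C},\mathrm{N}\},\qquad\{\mathrm{N},\mathrm{L}\},\qquad\{\mathrm{L},\mathrm{R}\}.\]
These pairs are realized by the left proper combinatorial model structures $\ICat_\times$, $\ICat_{fr}$ and $\ICat_{ct}$ respectively. The first two are simplicial.
\end{theo}

\begin{proof}
Existence is given by corollary~\ref{coro-cartesian} and theorems~\ref{theo-free} and~\ref{theo-ct}. It remains to exclude the three other pairs, since every triple contains one of them.

(1) Assume (N) and (R). By (N), $b_1$ is a cofibration. By (R), $Lb_1:\partial[1]\to[0]$ is then a cofibration of $\Cat_\Delta$. This is false, because the cofibrations of $\Cat_\Delta$ are injective on objects.

(2) Assume (C) and (L). By (L), $a$ is a cofibration. By (C), so is $a\pp a:G\to[1]\times[1]$, where $G$ is the free category on the boundary of a square. Moreover $G$ is cofibrant by (L). The map $a\pp a$ is an epimorphism, so its pushout along itself is $[1]\times[1]$. This pushout must be preserved by $B|-|$. But $B|G|\simeq S^1$ and $B|[1]\times[1]|$ is contractible, so the corresponding pushout of spaces is $S^2$, which is not contractible.

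(3) Assume (C) and (R). By lemma~\ref{lemm-arrow} and (C), $[1]\times[1]$ is cofibrant. By (R), $L([1]\times[1])=[1]\times[1]$ is cofibrant in $\Cat_\Delta$. Let $D$ be the simplicial category obtained from $G$ by enlarging the two-point set of arrows from $(0,0)$ to $(1,1)$ to a contractible Kan complex. The map $D\to[1]\times[1]$ is a trivial fibration. It has no section, because the two composites around the square are distinct in $D$. This is a contradiction.
\end{proof}

\begin{rem}
Horel's model structure satisfies only (N). It fails (R) by the theorem. By lemma~\ref{lemm-flat}, its cofibrations are degreewise full, so $a$ is not one of them and (L) fails. By the same lemma, a connected ordinary category that is cofibrant is a retract of some $[n]$. So $[1]\times[1]$ is not cofibrant and (C) fails.
\end{rem}

\subsection{Properties that never hold.}

\begin{theo}\label{theo-never}
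Consider any admissible model structure on $\ICat$.
\begin{enumerate}
\item Some group, seen as a category with one object, is not cofibrant.
\item The nerve is not a right Quillen functor to $\CSS_{inj}$.
\item The model structure is not right proper.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Let $C$ be a fibrant object with $|C|\simeq K(\mathbb{Z}/2,2)$. Let $\mathbb{F}$ be a field of characteristic zero whose cardinality exceeds that of the set of arrows of $C_0$, and put $G=\mathrm{PSL}_2(\mathbb{F})$. A map $G\to C$ is the same as a functor $G\to C_0$. Such a functor is not injective, and $G$ is simple, so it factors through $[0]$.

Suppose that $G$ is cofibrant. Then every map from $G$ to $C$ in the homotopy category is represented by an actual map, and so $H^2(G;\mathbb{Z}/2)=0$. However, the central extension $\mathrm{SL}_2(\mathbb{F})\to G$ by $\{\pm1\}$ does not split, because $\mathrm{SL}_2(\mathbb{F})$ is perfect.

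(2) Otherwise $S$ would be a left Quillen equivalence from $\CSS_{inj}$, in which all objects are cofibrant. It would therefore reflect weak equivalences. Let $i$ be the inclusion of the boundary of $N[3]$, seen as a map of levelwise discrete simplicial spaces. It is an isomorphism on $2$-skeleta, so $Si$ is an isomorphism. But $B|i|$ is the map $S^2\to*$, so $i$ is not a weak equivalence.

(3) We adapt the usual example for quasicategories. Let
\[D=[1]\sqcup_{[0]}\Delta[1]\sqcup_{[0]}[1],\]
where the space $\Delta[1]$ joins the target of the first arrow to the source of the second. Each $D_k$ is the disjoint union of two copies of $[1]$ and a discrete category. Collapsing $\Delta[1]$ gives a map $D\to[2]$. Its nerve is a levelwise weak equivalence onto the spine of $N[2]$, followed by the spine inclusion. So $D\to[2]$ is a weak equivalence. No arrow of $D$ lies over $0\to2$.

Let $d:[1]\to[2]$ be the inclusion of $0\to2$. Factor it as a weak equivalence $[1]\to E$ followed by a fibration $E\to[2]$. Since $|E|\to|[2]|$ is equivalent to $|d|$, no object of $E$ lies over $1$. Hence $D\times_{[2]}E\to[2]$ factors through the discrete category $\{0,2\}$. If $D\times_{[2]}E\to E$ were a weak equivalence, $|d|$ would also factor through $\{0,2\}$, which is impossible.
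\end{proof}

By corollary~\ref{coro-cartesian}, every set of internal categories is cofibrant in some cartesian rigidification. Part (1) of the theorem shows that the word ``set'' cannot be replaced by ``class'' in this statement. It also shows that no admissible model structure has a class of cofibrations containing those of all the others.

\end{document}
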